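\documentclass[aps,prd,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vk}{\vec{k}}
\newcommand{\vE}{\vec{E}}
\newcommand{\vB}{\vec{B}}
\newcommand{\vp}{\vec{p}}
\newcommand{\vq}{\vec{q}}
\newcommand{\np}{\nabla_{\!\perp}}
\newcommand{\EB}{\langle \vec{E}\cdot\vec{B}\rangle}
\newcommand{\oa}{\overline{a}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Chern-Simons condensate from misaligned axions to all orders in the coupling.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Chern-Simons condensate that a classical axion field $\oa(x)$ induces in a bath of free thermal photons in a spatially flat expanding universe. The field may have any amplitude and any smooth dependence on space and time, and the axion-photon coupling $g$ is treated exactly. At high photon temperature $T_\gamma$ we show that
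$\EB=\frac{g}{24}\,\nabla_\mu\big(T^2_\gamma\,\nabla^\mu\oa\big)+\mathcal{O}(T_\gamma)$.
The leading term is local and has no corrections of higher order in $g$. This follows because every hard photon makes the same contribution to $\vE\cdot\vB$, whatever its direction or the region it has crossed. The term $\propto g\,T^4_\gamma\,\oa$ reported in linear response, and the associated thermal axion mass, are cancelled by a contact term. We obtain the expansion up to terms of order $1/T_\gamma$, with a logarithm whose coefficient is a local cubic polynomial in the field. For a homogeneous axion the term linear in $T_\gamma$ is reduced to the solution of a Riccati equation. For a uniformly rolling axion, where linear response vanishes, this term is found in closed form.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The axion was introduced to solve the strong CP problem\cite{PQ}. If it starts away from the minimum of its potential, its later coherent oscillations behave as cold dark matter\cite{misalign}, and the same is true of a broad class of axion-like particles\cite{marsh}. These fields couple to light through the Chern-Simons density $\vE\cdot\vB$. The coupling rotates the plane of polarization by an angle that does not depend on frequency\cite{carroll,harari}, and it is shared by collective excitations of magnetic topological insulators\cite{li}.

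Birefringence describes how the axion acts on light. The reaction of light on the axion is described by the expectation value $\EB$, which is the source term in the axion equation of motion. Thermal corrections to the mass, the damping of coherent oscillations and the backreaction from photon production are all contained in this one quantity.

\subsection{Motivation and objectives:}\label{subsec:objectives}

Cao and Boyanovsky\cite{CB} studied this expectation value, which they called the Chern-Simons condensate, for a homogeneous axion of mass $m_a$ in a bath of free photons. Working in Minkowski space time and to first order in the coupling $g$, they found for $T\gg m_a$, after subtracting the vacuum contribution,
\be
\EB=-\frac{g\,\pi^2\,T^4}{15}\,\oa(t)+\frac{g\,m^2_a\,T}{16\pi}\,\dot{\oa}(t)\,.\label{CBresult}
\ee
They left open the extension to an expanding cosmology and the interpretation of the ultraviolet divergences.

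Related work falls into three groups. At finite temperature, the response has been studied to first order in $g$, for axion quasiparticles\cite{boyan26} and for interacting non-abelian plasmas\cite{laine,bouzoud,chung}. In the vacuum, $\EB$ is known to all orders in $g$ for a homogeneous field rolling uniformly in de Sitter space time\cite{anber,ballardini}, axion inhomogeneities have been included perturbatively\cite{domcke}, and the divergences for a general background have been obtained with heat kernel methods\cite{coriano,osborn}. Finally, corrections to geometrical optics in axion backgrounds have been derived for individual rays\cite{mcdonald,takeuchi}. We are not aware of a result for the thermal condensate in a general background beyond first order in $g$.

Our objective is to obtain such a result. Since $\theta=g\,\oa$ is dimensionless, power counting allows every order in $g$ to contribute at each order in $T$. These contributions can also depend on the whole history of the field, as non-abelian hard thermal loops do\cite{htl}. We show that there are no terms of order $T^4$ or $T^3$, and that at order $T^2$ all non-linear and non-local contributions cancel. The result is eqn.~(\ref{main}). It corrects the first term of (\ref{CBresult}), and extends the second to all orders in $g$.

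Two ingredients are not new. At first order in $g$, the absence of a $T^4$ term is implicit in the covariant Euclidean correlator of ref.\cite{laine}. The polynomial that multiplies $\ln T$ is the one that governs the known logarithmic divergence in the vacuum\cite{osborn,ballardini}. We derive both in the form needed here.

In section (\ref{sec:exact}) we express the condensate in terms of exact photon modes and identify the contact term missing from (\ref{CBresult}). Section (\ref{sec:modes}) obtains the high frequency behavior of the modes, and section (\ref{sec:CS}) the high temperature expansion. Section (\ref{sec:homog}) treats homogeneous fields and cosmological expansion. Renormalization and the limits of validity are discussed in section (\ref{sec:discussions}), and section (\ref{sec:conclusions}) concludes. Three appendices contain the error estimate, the proof that the logarithm is local, and the first order calculation.

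\section{Condensate Induced by a Classical Axion Field}\label{sec:exact}

\subsection{Exact relation between the condensate and the photon modes.}

We take the metric $ds^2=C^2(\eta)\,(d\eta^2-d\vx^{\,2})$ and the sign convention of ref.\cite{CB} for the coupling. The scale factor $C$ drops out of the photon action, which in terms of comoving fields is
\be
S=\int d\eta\,d^3x\,\Big[\frac12\big(\vE^2-\vB^2\big)-\theta(x)\,\vE\cdot\vB\Big]~~;~~\theta(x)=g\,\oa(x)\,.\label{action}
\ee
Until section (\ref{subsec:frw}) all quantities, including the temperature, are comoving. A prime denotes $\partial_\eta$, indices are contracted with the Minkowski metric, and $\Box=\partial^2_\eta-\nabla^2$. The Heisenberg equations are
\be
\vE^{\,\prime}=\nabla\times\vB+\theta'\,\vB+\nabla\theta\times\vE~~;~~\vB^{\,\prime}=-\nabla\times\vE\,,\label{maxwell}
\ee
and they preserve the constraints $\nabla\cdot\vB=0$ and $\nabla\cdot\vE=\nabla\theta\cdot\vB$. We make two assumptions.
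\begin{itemize}
\item \textbf{i:)} $\theta(x)$ is a real, smooth c-number field, equal to a constant $\theta_0$ for $\eta\leq\eta_0$. It need not be small, homogeneous or a solution of any equation of motion.
\item \textbf{ii:)} For $\eta\leq\eta_0$ the photons are in equilibrium at temperature $T$. They interact only with $\theta$.
\end{itemize}

Let $\vE_{\vk\lambda},\vB_{\vk\lambda}$ be the solution of (\ref{maxwell}) that for $\eta\leq\eta_0$ is the plane wave
\be
\vE_{\vk\lambda}=\hat{e}_\lambda\,e^{-ik(\eta-\hat{k}\cdot\vx)}~~;~~\vB_{\vk\lambda}=\hat{k}\times\vE_{\vk\lambda}\,,\label{inmode}
\ee
where $\hat{e}_{1,2}$ are real orthonormal vectors transverse to $\hat{k}$. Because (\ref{maxwell}) is linear, the field operator at all times is
\be
\vE(x)=\sum_\lambda\int\frac{d^3k}{(2\pi)^{3/2}}\,\sqrt{\frac{k}{2}}\,\Big[b_{\vk\lambda}\,\vE_{\vk\lambda}(x)+h.c.\Big]\,,\label{field}
\ee
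and similarly for $\vB$. The constant operators $b_{\vk\lambda}$ have occupation numbers $n(k)=1/(e^{k/T}-1)$. The symmetrized product therefore has the expectation value
\be
\EB=\frac{1}{4\pi^2}\int_0^\infty dk\,k^3\,\big[1+2n(k)\big]\,\mathcal{Q}(k,x)~~;~~
\mathcal{Q}(k,x)=\sum_\lambda\int\frac{d\Omega_{\hat{k}}}{4\pi}\,\re\big(\vE_{\vk\lambda}\cdot\vB^*_{\vk\lambda}\big)\,.\label{modesum}
\ee
Following ref.\cite{CB}, we define the renormalized condensate by subtracting the value at $T=0$ in the same background,
\be
\EB^{(R)}=\frac{1}{2\pi^2}\int_0^\infty dk\,k^3\,n(k)\,\mathcal{Q}(k,x)\,.\label{renorm}
\ee
This is exact in $g$. It is finite because $\mathcal{Q}$ is bounded in $k$, as shown in appendix (\ref{app:error}).

\subsection{Linear response and the contact term:}\label{subsec:contact}

Equation (\ref{maxwell}) contains only derivatives of $\theta$, so the condensate cannot change when a constant is added to $\oa$. The first term of (\ref{CBresult}) does not have this property.

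The reason is that the interaction contains a time derivative of the vector potential. The momentum conjugate to $\vec{A}$ is $-\vec{D}$, with $\vec{D}=\vE-\theta\vB$, and
\be
\mathcal{H}=\frac12\big(\vec{D}^2+\vB^2\big)+\theta\,\vec{D}\cdot\vB+\frac12\,\theta^2\,\vB^2~~;~~
\vE\cdot\vB=\vec{D}\cdot\vB+\theta\,\vB^2\,.\label{ham}
\ee
The retarded commutator used in ref.\cite{CB} gives the response of $\vec{D}\cdot\vB$. The last term in $\vE\cdot\vB$ contributes at the same order. An analogous contact term is familiar from the topological susceptibility of Yang-Mills theory\cite{witten}. For a homogeneous perturbation $\theta\propto e^{-i\omega\eta}$ the complete first order response is
\be
\EB=\theta\,\Bigg[\langle\vB^2\rangle_0+\int\frac{dk_0}{2\pi}\,\frac{\rho(k_0)}{\omega+i0-k_0}\Bigg]~~;~~
\rho(k_0)=\frac{k^4_0}{32\pi}\,\coth\Big(\frac{k_0}{4T}\Big)\,,\label{kubo}
\ee
where $\rho$ is the spectral density of ref.\cite{CB}. Setting $k_0=\pm2k$ we find
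\be
\int\frac{dk_0}{2\pi}\,\frac{\rho(k_0)}{k_0}=\frac{1}{2\pi^2}\int_0^\infty dk\,k^3\,\big[1+2n(k)\big]=\langle\vB^2\rangle_0\,.\label{cancel}
\ee
The bracket in (\ref{kubo}) thus vanishes at $\omega=0$, mode by mode. The thermal part of $\langle\vB^2\rangle_0$ is $\pi^2T^4/15$, which cancels the first term of (\ref{CBresult}), and its vacuum part cancels the quartic divergence. The contact term is real and does not affect the damping term. From here on we use (\ref{renorm}), which includes it automatically.

\section{Photon Modes at High Frequency}\label{sec:modes}

\subsection{Chern-Simons density of a hard photon.}\label{subsec:hard}

Choose the $z$ axis along $\vk$. Define $\partial_\pm=\partial_\eta\pm\partial_z$, so that $\Box=\partial_+\partial_--\np^2$, and let $J\vec{V}=\hat{z}\times\vec{V}$. On transverse vectors $J$ is a rotation by $\pi/2$. We write a mode as
\be
\vE_{\vk\lambda}=\big[\vp+\vq+u\,\hat{z}\big]\,e^{-ik(\eta-z)}~~;~~
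\vB_{\vk\lambda}=\big[J(\vp-\vq)+v\,\hat{z}\big]\,e^{-ik(\eta-z)}\,,\label{decomp}
\ee
with $\vp,\vq$ transverse. Initially $\vp=\hat{e}_\lambda$ and $\vq,u,v$ vanish. Since $\vp\cdot J\vp^{\,*}$ and $\vq\cdot J\vq^{\,*}$ are imaginary,
\be
\re\big(\vE_{\vk\lambda}\cdot\vB^*_{\vk\lambda}\big)=\re\big(2\,\vq\cdot J\vp^{\,*}+u\,v^*\big)\,.\label{bilinear}
\ee
We use $\nabla\times\vec{V}=J\partial_z\vec{V}_\perp-J\np V_z-\hat{z}\,\np\cdot J\vec{V}_\perp$ and set $\epsilon=1/(ik)$. Equations (\ref{maxwell}) then become, without approximation,
\begin{align}
2\,\partial_+\vp&=\np u-J\np v+\vec{S}\,,\label{eqp}\\
4\,\vq&=\epsilon\,\big[2\,\partial_-\vq+\np u+J\np v-\vec{S}\,\big]\,,\label{eqq}\\
u&=\epsilon\,\big[u'-\np\cdot(\vp-\vq)-\theta'\,v+\np\theta\cdot J(\vp+\vq)\big]\,,\label{equ}\\
v&=\epsilon\,\big[v'-\np\cdot J(\vp+\vq)\big]\,,\label{eqv}
\end{align}
where
\be
\vec{S}=(\partial_+\theta)\,J\vp-(\partial_-\theta)\,J\vq-u\,J\np\theta\,.
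\ee
We expand $\vp\sim\sum_j\epsilon^j\vp_j$, and likewise $\vq,u,v$. At each order (\ref{eqq})--(\ref{eqv}) give $\vq_j,u_j,v_j$ in terms of lower orders. Equation (\ref{eqp}) is then an ordinary differential equation for $\vp_j$ along straight rays. All the coefficients are real, and each is exact in $\theta$. Appendix (\ref{app:error}) shows that this series is asymptotic to the exact mode, uniformly in $\hat{k}$.

At lowest order $\vq_0,u_0,v_0$ vanish and
\be
\vp_0=e^{J(\theta-\theta_0)/2}\,\hat{e}_\lambda~~;~~\partial_\mu\vp_0=\frac12\,(\partial_\mu\theta)\,J\vp_0\,,\label{p0}
\ee
which is the usual birefringence\cite{harari}. With $X=\vp_0\cdot\np\theta$ and $Y=J\vp_0\cdot\np\theta$, the next order gives
\be
\vq_1=-\frac14\,(\partial_+\theta)\,J\vp_0~~;~~u_1=\frac{Y}{2}~~;~~v_1=\frac{X}{2}\,.\label{first}
\ee
The amplitude $\vp_1$ is an integral along the ray that is non-linear in $\theta$. We will not need its form. At second order (\ref{eqq}) reads
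\be
4\,\vq_2=2\,\partial_-\vq_1+\np u_1+J\np v_1-(\partial_+\theta)\,J\vp_1+(\partial_-\theta)\,J\vq_1+u_1\,J\np\theta\,.\label{q2}
\ee
We project this equation on the unit vector $J\vp_0$. From (\ref{p0}) and (\ref{first}),
\begin{align}
2\,J\vp_0\cdot\partial_-\vq_1&=-\frac12\,\partial_+\partial_-\theta\,,\nonumber\\
J\vp_0\cdot\np u_1&=\frac12\,(J\vp_0)_i\,(J\vp_0)_j\,\partial_i\partial_j\theta-\frac14\,XY\,,\nonumber\\
J\vp_0\cdot J\np v_1&=\frac12\,(\vp_0)_i\,(\vp_0)_j\,\partial_i\partial_j\theta+\frac14\,XY\,.
\end{align}
The last two lines add up to $\np^2\theta/2$. Using also $\vp_0\cdot\vq_1=0$, we obtain
\be
4\,\vq_2\cdot J\vp_0=-\frac12\,\Box\theta-(\partial_+\theta)\,\vp_0\cdot\vp_1+\frac12\,XY\,.\label{proj}
\ee

Because the coefficients are real and $\epsilon^*=-\epsilon$, only even powers of $\epsilon$ appear in (\ref{bilinear}). The term of order $\epsilon^0$ vanishes. The coefficient of $\epsilon^2$ is
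\begin{align}
2\,\vq_2\cdot J\vp_0-2\,\vq_1\cdot J\vp_1-u_1v_1
&=\Big[-\frac14\,\Box\theta-\frac12\,(\partial_+\theta)\,\vp_0\cdot\vp_1+\frac14\,XY\Big]
+\frac12\,(\partial_+\theta)\,\vp_0\cdot\vp_1-\frac14\,XY\nonumber\\
&=-\frac14\,\Box\theta\,.
\end{align}
Both the non-local amplitude $\vp_1$ and the non-linear term $XY$ have cancelled. Since $\epsilon^2=-1/k^2$,
\be
\re\big(\vE_{\vk\lambda}\cdot\vB^*_{\vk\lambda}\big)=\frac{\Box\theta(x)}{4k^2}+\mathcal{O}(k^{-4})\,.\label{photonlaw}
\ee
This is the first main result. It holds for every direction and every linear polarization, to all orders in $g$. Summing over polarizations and averaging over directions,
\be
\mathcal{Q}(k,x)=\frac{\Box\theta(x)}{2k^2}+\frac{\mathcal{W}(x)}{k^4}+\mathcal{O}(k^{-6})\,,\label{Qexp}
\ee
which defines $\mathcal{W}$. We determine it first for homogeneous fields.

\subsection{Modes in a homogeneous background.}\label{subsec:riccati}

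Let $\theta=\theta(\eta)$ and $\mu=\theta'$. The polarization sum in (\ref{modesum}) may be taken in the helicity basis. For positive helicity the amplitudes of the electric and magnetic fields obey
\be
\mathcal{E}'=(k+\mu)\,\mathcal{B}~~;~~\mathcal{B}'=-k\,\mathcal{E}\,,\label{helicity}
\ee
with $\mathcal{E}=i\mathcal{B}=e^{-ik\eta}$ initially. The negative helicity mode is the complex conjugate of this solution evaluated at $-k$. Writing $\mathcal{E}=\alpha+\beta$ and $\mathcal{B}=-i(\alpha-\beta)$, we have
\be
\alpha'=-ik\,\alpha-\frac{i\mu}{2}\,(\alpha-\beta)~~;~~\beta'=ik\,\beta-\frac{i\mu}{2}\,(\alpha-\beta)\,,
\ee
so that $|\alpha|^2-|\beta|^2=1$ for real $k$. The ratio $R=-\beta/\alpha$ obeys the Riccati equation
\be
R'=2ik\,R+\frac{i\mu}{2}\,(1+R)^2~~;~~R(k,\eta_0)=0\,,\label{riccati}
\ee
and $\re(\mathcal{E}\mathcal{B}^*)=2|\alpha|^2\,\im R$. Therefore
\be
\mathcal{Q}(k)=2\sum_{\pm}\big[1+N(\pm k)\big]\,\im R(\pm k)~~;~~N=|\beta|^2=\frac{|R|^2}{1-|R|^2}\,.\label{Qhom}
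\ee

We will need $R$ for complex $k$. Equation (\ref{riccati}) implies
\be
\big(1-|R|^2\big)'=4\,(\im k)\,|R|^2-\mu\,(\im R)\,\big(1-|R|^2\big)\,.
\ee
Hence $|R|<1$ for $\im k\geq0$, so the solution exists at all times and is analytic in the upper half plane. Substituting $R\sim\sum_{j\geq1}r_j\,k^{-j}$ in (\ref{riccati}) gives
\begin{align}
r_1&=-\frac{\mu}{4}~~;~~r_2=\frac{r_1'}{2i}-\frac{\mu}{2}\,r_1=\frac{\mu^2+i\mu'}{8}\,,\nonumber\\
r_3&=\frac{r_2'}{2i}-\frac{\mu}{4}\,\big(2r_2+r_1^2\big)=\frac{\mu''}{16}-\frac{5\mu^3}{64}-\frac{3i\,\mu\mu'}{16}\,,\nonumber\\
\im r_4&=\im\Big[\frac{r_3'}{2i}-\frac{\mu}{2}\,\big(r_3+r_1r_2\big)\Big]=-\frac{\mu'''}{32}+\frac{29\,\mu^2\mu'}{128}\,.\label{rj}
\end{align}
This series is asymptotic uniformly in $\im k\geq0$. To see this, let $R_L$ be the sum of its first $L$ terms. The difference $R-R_L$ obeys a linear equation with a source of order $|k|^{-L}$ and with coefficient $2ik+i\mu\,[1+(R+R_L)/2]$. The real part of this coefficient is bounded from above, so $R-R_L=\mathcal{O}(|k|^{-L})$ for every $L$.

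Inserting (\ref{rj}) in (\ref{Qhom}), the coefficient of $k^{-2}$ is $4\,\im r_2=\theta''/2$, in agreement with (\ref{Qexp}). The next one is
\be
\mathcal{W}=4\,\big(\im r_4+r_1^2\,\im r_2\big)=-\frac{\mu'''}{8}+\frac{5}{16}\,\big(\mu^3\big)'\,.\label{Whom}
\ee

\subsection{The coefficient $\mathcal{W}$ in a general background.}

For a single direction $\hat{k}$, the term of order $k^{-4}$ in (\ref{photonlaw}) depends on the history of the ray. Its angular average does not. Appendix (\ref{app:local}) shows that $\mathcal{W}$ is a linear combination of $\Box^2\theta$ and $\partial_\mu[(\partial\theta)^2\,\partial^\mu\theta]$ with numerical coefficients. These are fixed by (\ref{Whom}), and for arbitrary $\theta(x)$
\be
\mathcal{W}(x)=-\frac18\,\Box^2\theta+\frac{5}{16}\,\partial_\mu\big[(\partial\theta)^2\,\partial^\mu\theta\big]\,.\label{W}
\ee
As a check, $\theta'=-2\xi/\eta$ gives $\Box\theta/2=\xi/\eta^2$ and $\mathcal{W}=3\xi(5\xi^2-1)/(2\eta^4)$. These are the two coefficients obtained from the exact de Sitter modes in eqn.~(19) of ref.\cite{ballardini}, where the coupling has the opposite sign.

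\section{Chern-Simons condensate at high temperature:}\label{sec:CS}

We separate the leading term of (\ref{Qexp}) by defining the temperature independent function
\be
h(k,x)=k^2\,\mathcal{Q}(k,x)-\frac12\,\Box\theta(x)\,.\label{hdef}
\ee
It is bounded near $k=0$ and equals $\mathcal{W}/k^2+\mathcal{O}(k^{-4})$ at large $k$. Using $\int_0^\infty k\,n\,dk=\pi^2T^2/6$ in (\ref{renorm}),
\be
\EB^{(R)}=\frac{T^2}{24}\,\Box\theta+\frac{1}{2\pi^2}\int_0^\infty dk\,k\,n(k)\,h(k,x)\,.\label{split}
\ee
Since $0<k\,n(k)<T$, at \emph{every} temperature
\be
\Big|\EB^{(R)}-\frac{T^2}{24}\,\Box\theta\Big|\leq\frac{T}{2\pi^2}\int_0^\infty dk\,|h(k,x)|<\infty\,.\label{bound}
\ee

To expand the remainder we introduce an arbitrary scale $M$ and the function
\be
h_M(k,x)=h(k,x)-\Theta(k-M)\,\frac{\mathcal{W}(x)}{k^2}\,,
\ee
for which $\int_0^\infty k^2\,|h_M|\,dk$ is finite. The inequality $0\leq k\,n(k)-T+k/2\leq k^2/(12T)$ then gives
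\be
\int_0^\infty dk\,k\,n\,h_M=T\int_0^\infty dk\,h_M-\frac12\int_0^\infty dk\,k\,h_M+\mathcal{O}(1/T)\,.
\ee
The subtracted tail contributes $\mathcal{W}$ times
\be
\int_M^\infty\frac{dk}{k}\,n(k)=\frac{T}{M}-\frac12\,\ln\Big[\frac{2\pi T}{e^{\gamma_E}M}\Big]+\mathcal{O}(M/T)\,.
\ee
Here $\gamma_E$ is Euler's constant, and the constant term follows from expanding $\int_0^\infty y^{s-1}(e^y-1)^{-1}dy=\Gamma(s)\zeta(s)$ around $s=0$.

Collecting terms and using (\ref{W}), we conclude that for every background satisfying \textbf{i:)} and \textbf{ii:)}, at each point $x$ and as $T\to\infty$,
\begin{align}
\EB^{(R)}={}&\frac{T^2}{24}\,\Box\theta+T\,\mathcal{F}(x)\nonumber\\
&+\frac{1}{32\pi^2}\,\Big\{\Box^2\theta-\frac52\,\partial_\mu\big[(\partial\theta)^2\,\partial^\mu\theta\big]\Big\}\,\ln\Big[\frac{2\pi T}{e^{\gamma_E}M}\Big]+\mathcal{G}_M(x)+\mathcal{O}(1/T)\,,\label{main}
\end{align}
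with the absolutely convergent, temperature independent coefficients
\be
\mathcal{F}(x)=\frac{1}{2\pi^2}\int_0^\infty dk\,h(k,x)~~;~~\mathcal{G}_M(x)=-\frac{1}{4\pi^2}\int_0^\infty dk\,k\,h_M(k,x)\,.\label{FG}
\ee
The scale $M$ cancels between the logarithm and $\mathcal{G}_M$. Equation (\ref{main}) is the central result of this article. No expansion in $g$ has been made, yet the $T^2$ term is exactly linear in $g$ and the logarithm is exactly cubic. Neither depends on how the field evolved before reaching the neighborhood of $x$.

The history enters first through $\mathcal{F}$, which comes from soft photons with the Rayleigh-Jeans occupation $T/k$. It is non-local already at first order in $g$. At that order appendix (\ref{app:first}) gives, for all temperatures,
\be
\EB^{(R)}=\frac{T^2}{24}\,\Box\theta-\frac{1}{16\pi}\int\frac{d^3r}{4\pi r^2}\,\Big[T\coth(2\pi Tr)-\frac{1}{2\pi r}\Big]\,(\Box^2\theta)(\eta-r,\vx-\vec{r})\,.\label{linear}
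\ee
The first order part of $\mathcal{F}$ is obtained by replacing the square bracket with unity. The term $-1/(2\pi r)$, cut off at $r\sim1/T$, gives $\Box^2\theta\,\ln T/(32\pi^2)$. This confirms the linear part of (\ref{W}) for inhomogeneous fields independently of appendix (\ref{app:local}).

\section{Homogeneous axion condensates:}\label{sec:homog}

\subsection{The term linear in $T$.}

For a homogeneous field, (\ref{Qhom}) and (\ref{FG}) give
\be
\mathcal{F}=\frac{1}{\pi^2}\,\lim_{K\to\infty}\int_{-K}^{K}dk\,\Big[k^2\,(1+N)\,\im R-\frac{\mu'}{8}\Big]\,.
\ee
The part without $N$ can be integrated exactly with a contour argument of the kind used for trace identities in scattering theory\cite{ZF}. The function $k^2R-r_1k-r_2$ is analytic in the upper half plane, where it equals $r_3/k+\mathcal{O}(|k|^{-2})$. Closing the contour with a semicircle,
\be
\lim_{K\to\infty}\int_{-K}^{K}dk\,\big(k^2R-r_1k-r_2\big)=-i\pi\,r_3\,.
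\ee
We take the imaginary part and use (\ref{rj}), with the result
\be
\mathcal{F}(\eta)=-\frac{\theta'''}{16\pi}+\frac{5\,\theta'^{\,3}}{64\pi}+\frac{1}{\pi^2}\int_{-\infty}^{\infty}dk\,k^2\,N(k,\eta)\,\im R(k,\eta)\,.\label{Fhom}
\ee
The integrand falls as $k^{-2}$. Equation (\ref{Fhom}) is exact in $g$, and is another main result.

For small harmonic oscillations the first term reproduces the damping term in (\ref{CBresult}). Its third derivative form is the one expected for a derivative coupling\cite{chung}. The second term is a local non-linear friction. The integral begins at order $g^3$ and contains all the memory of earlier photon production, including parametric and tachyonic amplification.

\subsection{A uniformly rolling axion.}\label{subsec:roll}

Let the field be at rest for $\eta<0$, and let $\theta'=\mu$ be constant for $\eta>0$. This background is not smooth at $\eta=0$, so we evaluate (\ref{renorm}) directly. With $\omega^2=k(k+\mu)$, the solution of (\ref{helicity}) is
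\be
\mathcal{E}=\cos\omega\eta-i\,\frac{k+\mu}{\omega}\,\sin\omega\eta~~;~~\mathcal{B}=-i\cos\omega\eta-\frac{k}{\omega}\,\sin\omega\eta\,,
\ee
and the two helicities combine into
\be
\EB^{(R)}=\frac{\mu}{4\pi^2}\int_{-\infty}^{\infty}dk\,|k|^3\,n(|k|)\,\frac{\sin2\omega\eta}{\omega}\,.\label{rollexact}
\ee
As $T\to\infty$ the weight $|k|\,n(|k|)/T$ tends to one, and its $j$-th derivative is bounded by a constant times $|k|^{-j}$ uniformly in $T$. For $\eta>0$, repeated integration by parts at large $|k|$ therefore shows that the weight may be replaced by one, with the integral understood as an oscillatory integral.

Set $\kappa=k+\mu/2$, so that $\omega^2=\kappa^2-\mu^2/4$ and $k^2=\omega^2+\mu^2/2-\mu\kappa$. The term odd in $\kappa$ drops out, and $\omega^2$ acts as $-\partial^2_\eta/4$. The remaining integral is a Klein-Gordon commutator in $1+1$ dimensions with imaginary mass,
\be
\int_{-\infty}^{\infty}d\kappa\,\frac{\sin2\omega\eta}{\omega}=\pi\,I_0(\mu\eta)\,,
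\ee
where $I_n$ are modified Bessel functions. Using $d^2I_0/dy^2=I_0-I_1/y$ we find
\be
\lim_{T\to\infty}\frac{\EB^{(R)}}{T}=\frac{\mu^3}{16\pi}\,\Big[I_0(\mu\eta)+\frac{I_1(\mu\eta)}{\mu\eta}\Big]\,.\label{roll}
\ee
There is no term of first order in $g$, so linear response misses this condensate entirely. It opposes the motion of the axion and grows exponentially for $|\mu|\eta\gg1$.

This example also checks (\ref{Fhom}). To lowest order $R=\mu\,(e^{2ik\eta}-1)/(4k)$, and the integral term in (\ref{Fhom}) is
\be
\frac{\mu^3}{16\pi^2}\int_{-\infty}^{\infty}\frac{dk}{k}\,\sin^2(k\eta)\,\sin(2k\eta)=\frac{\mu^3}{64\pi}\,.
\ee
Adding $5\mu^3/(64\pi)$ gives $3\mu^3/(32\pi)$, which is the cubic term of (\ref{roll}).

\subsection{Misaligned axions in an expanding cosmology.}\label{subsec:frw}

The physical condensate is $C^{-4}$ times the comoving one, and the physical temperature is $T_\gamma=T/C$. Since $C^{-4}\,T^2\,\Box\theta=\nabla_\mu(T^2_\gamma\,\nabla^\mu\theta)$, with covariant derivatives of the expanding metric, (\ref{main}) gives
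\be
\EB^{(R)}_{ph}=\frac{g}{24}\,\nabla_\mu\big(T^2_\gamma\,\nabla^\mu\oa\big)+\mathcal{O}(T_\gamma)\label{covariant}
\ee
for any scale factor and any axion profile.

Now let the field be homogeneous and obey $\ddot{\oa}+3H\dot{\oa}+m^2_a\,\oa=0$ near the time of observation. Dots denote derivatives with respect to cosmic time and $H$ is the Hubble rate. Then
\be
\frac{\oa''}{C^2}=-m^2_a\,\oa-2H\,\dot{\oa}~~;~~\frac{\oa'''}{C^3}=-\big(m^2_a+2\dot{H}-2H^2\big)\,\dot{\oa}\,,
\ee
and (\ref{main}) and (\ref{Fhom}) yield
\begin{align}
\EB^{(R)}_{ph}={}&-\frac{g\,T^2_\gamma}{24}\,\big(m^2_a\,\oa+2H\,\dot{\oa}\big)+\frac{g\,T_\gamma}{16\pi}\,\big(m^2_a+2\dot{H}-2H^2\big)\,\dot{\oa}\nonumber\\
&+\frac{5\,g^3\,T_\gamma}{64\pi}\,\dot{\oa}^{\,3}+\frac{T_\gamma}{\pi^2C^3}\int_{-\infty}^{\infty}dk\,k^2\,N\,\im R+\mathcal{O}(\ln T_\gamma)\,.\label{cosmo}
\end{align}
This is the expression that replaces (\ref{CBresult}).

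The coefficient of $\oa$ is smaller than in (\ref{CBresult}) by the factor $5m^2_a/(8\pi^2T^2_\gamma)$, which today is about $10^{-6}\,(m_a/\mu\mathrm{eV})^2$. At fixed dark matter density $\oa\propto1/m_a$, so this term \emph{decreases} with the axion mass, contrary to the trend inferred in ref.\cite{CB}. Expansion also produces a term in phase with $\dot{\oa}$. For $H^2\ll m^2_a<4\pi HT_\gamma/3$ it is larger than the flat space damping term and has the opposite sign.

\section{Discussions:}\label{sec:discussions}

\textbf{Absence of a thermal mass:} Inserting (\ref{covariant}) in the axion equation of motion $\nabla_\mu\nabla^\mu\oa+m^2_a\,\oa=-g\,\EB_{ph}$, the thermal part of the backreaction gives
\be
\nabla_\mu\Big[\Big(1+\frac{g^2\,T^2_\gamma}{24}\Big)\,\nabla^\mu\oa\Big]+m^2_a\,\oa=\mathcal{O}(T_\gamma)\,.
\ee
At leading order the bath only rescales the kinetic term, for any amplitude of the field. The negative squared mass $\propto-g^2T^4$, which suggested an inverted phase transition in refs.\cite{brownian}, is the term cancelled in (\ref{cancel}).

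\vspace{1mm}

\textbf{Renormalization:} With a cutoff $\Lambda$ on the momentum of the incoming photons, the vacuum part of (\ref{modesum}) is
\be
\EB_{T=0}=\frac{\Lambda^2}{16\pi^2}\,\Box\theta+\frac{\mathcal{W}}{4\pi^2}\,\ln\frac{\Lambda}{M}-\mathcal{G}_M+\mathcal{O}(\Lambda^{-2})\,.
\ee
There is no quartic divergence at any order in $g$. The two divergences that remain are variations of local functionals, since
\be
\Box\theta=-\frac12\,\frac{\delta}{\delta\theta}\int d^4x\,(\partial\theta)^2~~;~~
\mathcal{W}=-\frac{1}{16}\,\frac{\delta}{\delta\theta}\int d^4x\,\Big[(\Box\theta)^2+\frac54\,(\partial\theta)^4\Big]\,.
\ee
They are absorbed by shift symmetric counterterms in the axion action, as in refs.\cite{coriano,osborn,ballardini}. The time dependence of the subtraction, which was a concern in ref.\cite{CB}, is that of these counterterms. The finite vacuum part depends on the scheme, and our cutoff is not covariant. Neither fact affects the temperature dependent terms in (\ref{main}).

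\vspace{1mm}

\textbf{Other photon distributions:} Equation (\ref{photonlaw}) does not rely on equilibrium or isotropy. An initially homogeneous, unpolarized population of hard photons with distribution $f(\vk)$ contributes, at leading order in $1/k$,
\be
\EB=\frac12\,\Box\theta\int\frac{d^3k}{(2\pi)^3}\,\frac{f(\vk)}{k}\,.
\ee
The linearity and locality of the leading term are therefore not special to the Planck spectrum.

\vspace{1mm}

\textbf{Range of validity and caveats:} Equation (\ref{main}) is an expansion in $1/T$ at fixed background and fixed $x$. It is not uniform in time. As (\ref{roll}) shows, $\mathcal{F}$ can grow exponentially, and the $T^2$ term dominates only while the right hand side of (\ref{bound}) or, asymptotically, $T|\mathcal{F}|$ is small compared to it. We have not estimated the integral in (\ref{cosmo}) over a cosmological number of oscillations.

``All orders'' refers to the classical axion background. Quantum fluctuations of the axion are neglected, as in ref.\cite{CB}, and the effective theory requires $g\,T_\gamma\ll1$. Charged particles are neglected as well. A plasma frequency comparable to $m_a$ would modify the soft modes that determine $\mathcal{F}$. Collisions that relax the photon helicity faster than the axion evolves could also change the $T^2$ term. Our results do not cover those regimes or the non-abelian case.

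\section{Conclusions}\label{sec:conclusions}

We have obtained the high temperature expansion of the Chern-Simons condensate for free photons in an arbitrary smooth axion background, in a spatially flat expanding universe and to all orders in the coupling. The derivation rests on eqn.~(\ref{photonlaw}): at second order in geometrical optics, the Chern-Simons density of a photon mode is $\Box\theta/(4k^2)$, because all non-linear and history dependent terms cancel. It follows that
\be
\EB^{(R)}_{ph}=\frac{g}{24}\,\nabla_\mu\big(T^2_\gamma\,\nabla^\mu\oa\big)+\mathcal{O}(T_\gamma)\,,
\ee
with no corrections of higher order in $g$ to the leading term. The $T^4$ term of the earlier linear response result is absent, while its damping term is confirmed as the first order part of the exact coefficient (\ref{Fhom}). That coefficient carries the non-perturbative effects of photon production, and for a rolling axion it is given by (\ref{roll}).

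The main problems left open are the inclusion of an interacting plasma and an estimate of the soft contribution that is uniform over cosmological times.

\appendix

\section{Error estimate for the high frequency expansion.}\label{app:error}

The argument is the standard one for hyperbolic systems\cite{lax}. Signals in (\ref{maxwell}) travel no faster than light. To study a neighborhood of a given point we may therefore multiply $\theta-\theta_0$ by a smooth spatial cutoff equal to one on the causal past of that neighborhood. We restrict $\eta$ to a bounded interval.

Let $w=(\vE_{\vk\lambda},\vB_{\vk\lambda})\,e^{ik(\eta-\hat{k}\cdot\vx)}$, and let $w_{in}$ be its constant initial value. Equations (\ref{maxwell}) read
\be
\big(\mathcal{D}-ik\,\mathsf{L}\big)\,w=0~~;~~\mathcal{D}=\partial_\eta-\mathsf{A}-\mathsf{M}\,,\label{system}
\ee
where, acting on a pair $(\vec{e},\vec{b})$,
\begin{align}
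\mathsf{A}(\vec{e},\vec{b})&=(\nabla\times\vec{b},-\nabla\times\vec{e})~~;~~
\mathsf{M}(\vec{e},\vec{b})=(\theta'\,\vec{b}+\nabla\theta\times\vec{e},0)\,,\nonumber\\
\mathsf{L}(\vec{e},\vec{b})&=(\vec{e}+\hat{k}\times\vec{b},\,\vec{b}-\hat{k}\times\vec{e})\,.
\end{align}
We allow $k$ to take any real value at fixed $\hat{k}$. Then $w(-k)=w(k)^*$.

Suppose that $(\mathcal{D}-ik\mathsf{L})\chi=s$, where $\chi$ and $s$ have compact support in space and vanish for $\eta\leq\eta_0$. Let $\|\cdot\|$ be the Sobolev norm of $H^2(\mathbb{R}^3)$. Both $\mathsf{A}$ and $ik\mathsf{L}$ are antihermitian and have constant coefficients, so they do not contribute to the time derivative of $\|\chi\|^2$. Hence $\|\chi\|'\leq c\,\|\chi\|+\|s\|$, where $c$ depends on the first three derivatives of $\theta$ but not on $k$ or $\hat{k}$. The Gronwall and Sobolev inequalities give
\be
\sup_{\vx}|\chi(\eta,\vx)|\leq\mathrm{const}\times\int_{\eta_0}^{\eta}d\eta_1\,e^{c(\eta-\eta_1)}\,\|s(\eta_1)\|\,.\label{gronwall}
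\ee

First take $\chi=w-w_{in}$, for which $s=\mathsf{M}w_{in}$. This shows that $w$, and hence $\mathcal{Q}$, is bounded uniformly in $k$.

Next, the recursion of section (\ref{subsec:hard}) is equivalent to $\mathsf{L}w_0=0$ and $\mathsf{L}w_{j+1}=\mathcal{D}w_j$. Equation (\ref{eqp}) is its projection on the kernel of $\mathsf{L}$, and (\ref{eqq})--(\ref{eqv}) are the remaining components. The functions $w_0-w_{in}$ and $w_{j\geq1}$ are smooth, vanish for $\eta\leq\eta_0$ and have compact support in space, with bounds uniform in $\hat{k}$ and $\hat{e}_\lambda$. For $\chi=w-\sum_{j\leq L}\epsilon^jw_j$ the source is $s=-\epsilon^L\,\mathcal{D}w_L$, so (\ref{gronwall}) gives $\chi=\mathcal{O}(|k|^{-L})$. Since $L$ is arbitrary, the series is asymptotic, uniformly in the direction and locally uniformly in $x$.

\section{Locality of $\mathcal{W}$.}\label{app:local}

We relate $\mathcal{W}$ to the field commutator, which is independent of the state. Consider
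\be
\Delta(\tau)=\frac12\,\big[E_i(\eta+\tau,\vx),B_i(\eta,\vx)\big]+\frac12\,\big[B_i(\eta+\tau,\vx),E_i(\eta,\vx)\big]\,,
\ee
and define $\mathcal{S}$ by
\be
e^{-ik\tau}\,\mathcal{S}(k,\tau)=\frac12\sum_\lambda\int\frac{d\Omega_{\hat{k}}}{4\pi}\,\Big[\vE_{\vk\lambda}(\eta+\tau)\cdot\vB^*_{\vk\lambda}(\eta)+\vB_{\vk\lambda}(\eta+\tau)\cdot\vE^*_{\vk\lambda}(\eta)\Big]\,.
\ee
Then $\mathcal{S}(k,0)=\mathcal{Q}(k,x)$ and $\mathcal{S}(-k,\tau)=\mathcal{S}^*(k,\tau)$. The expansion (\ref{field}) gives
\be
\Delta(\tau)=\frac{1}{4\pi^2}\int_{-\infty}^{\infty}dk\,k^3\,e^{-ik\tau}\,\mathcal{S}(k,\tau)\,.
\ee
By appendix (\ref{app:error}), $\mathcal{S}\sim\sum_j\epsilon^j\mathcal{S}_j(\tau)$ with smooth coefficients, and $\mathcal{S}_4(0)=\mathcal{W}$. Thus $k^3\mathcal{S}$ is the sum of a polynomial in $k$, the term $\mathcal{S}_4(\tau)\,k/(k^2+M^2)$, and a remainder that is integrable uniformly in $\tau$. The polynomial contributes only at $\tau=0$, and the remainder gives a continuous function. The middle term gives $-i\,\mathrm{sign}(\tau)\,e^{-M|\tau|}\,\mathcal{S}_4(\tau)/(4\pi)$. Therefore
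\be
\Delta(0^+)-\Delta(0^-)=-\frac{i}{2\pi}\,\mathcal{W}(x)\,.\label{jump}
\ee

The commutator of two field strengths is fixed by the response to a conserved current. This response can be computed with the operator
\be
(PA)^\nu=\Box A^\nu-\varepsilon^{\mu\nu\rho\sigma}\,\partial_\mu\theta\,\partial_\rho A_\sigma\,.
\ee
Indeed $\partial_\nu(PA)^\nu=\Box(\partial\cdot A)$, so retarded and advanced solutions with a conserved source obey the Lorenz condition and solve the field equations. Up to a constant, the commutator is then the curl in each argument of the difference between the retarded and advanced Green functions of $P$.

We use the following result of the Hadamard construction\cite{hadamard}. For an operator in four dimensions equal to $\Box$ plus lower order terms with smooth coefficients, each of these Green functions is a delta function on the light cone plus a tail inside it. The tails are smooth up to the cone, and they have a common Taylor series $V(x,y)$ at $y=x$. The Taylor coefficients are universal, Lorentz covariant polynomials in the coefficients of the operator and their derivatives at $x$, and $V$ has mass dimension two.

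Only the tails contribute to $\Delta$ at $\tau\neq0$. By (\ref{jump}), $\mathcal{W}$ is a numerical multiple of
\be
\varepsilon^{\mu\nu\rho\sigma}\,\partial^x_\mu\,\partial^y_\rho V_{\nu\sigma}(x,y)\Big|_{y=x}=\partial_\mu K^\mu~~;~~
K^\mu=\varepsilon^{\mu\nu\rho\sigma}\,\partial^y_\rho V_{\nu\sigma}(x,y)\Big|_{y=x}\,,
\ee
where the equality holds because $\varepsilon^{\mu\nu\rho\sigma}\partial^y_\mu\partial^y_\rho=0$.

The vector $K^\mu$ is a polynomial of dimension three in $\partial\theta$ and its derivatives. Each power of $\theta$ brings one Levi-Civita tensor from $P$, and the definition of $K^\mu$ brings one more. Terms odd in $\theta$ therefore reduce to contractions with the metric, and the only possibilities are $\partial^\mu\Box\theta$ and $(\partial\theta)^2\,\partial^\mu\theta$. A quadratic term retains one Levi-Civita tensor and must be proportional to $\varepsilon^{\mu\nu\rho\sigma}\,\partial_\nu\theta\,\partial_\rho\partial_\sigma\theta=0$. This establishes the form used in (\ref{W}).

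\section{First order response to an inhomogeneous field.}\label{app:first}

Take $\hat{k}=\hat{z}$ and $\phi=e^{-ik(\eta-z)}$, and let $Y=J\hat{e}_\lambda\cdot\np\theta$. To first order the plane wave (\ref{inmode}) induces the charge and current densities
\be
\varrho=\phi\,Y~~;~~\vec{j}=-\phi\,\big[(\partial_+\theta)\,J\hat{e}_\lambda-Y\,\hat{z}\big]\,.
\ee
The scattered fields obey $\Box\,\delta\vE=-\nabla\varrho-\vec{j}^{\,\prime}$ and $\Box\,\delta\vB=\nabla\times\vec{j}$. In the combination that enters $\re(\vE\cdot\vB^*)$ the terms with $Y$ cancel, leaving
\be
\Box\,\big(J\hat{e}_\lambda\cdot\delta\vE+\hat{e}_\lambda\cdot\delta\vB\big)=\phi\,\partial^2_+\theta\,.
\ee
Hence $\re(\vE_{\vk\lambda}\cdot\vB^*_{\vk\lambda})=\re\,G\,\partial^2_+\theta$, where $G=\phi^*\,\Box^{-1}\phi$ is the retarded inverse of $\Box-2ik\partial_+$,
\be
(Gf)(\eta,\vx)=\int\frac{d^3r}{4\pi r}\,e^{ik(r-\hat{k}\cdot\vec{r})}\,f(\eta-r,\vx-\vec{r})\,.
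\ee
Squaring $2ik\partial_+=\Box-G^{-1}$ gives $-4k^2G\,\partial^2_+=G\,\Box^2-\Box-2ik\partial_+$. We apply this to $\theta-\theta_0$ and take the real part, obtaining
\be
4k^2\,\re\big(\vE_{\vk\lambda}\cdot\vB^*_{\vk\lambda}\big)=\Box\theta-\re\,G\,\Box^2\theta\,.
\ee
The angular average of $\re\,e^{ik(r-\hat{k}\cdot\vec{r})}$ is $\sin(2kr)/(2kr)$. After summing over polarizations,
\be
h(k,x)=-\frac{1}{4k}\int\frac{d^3r}{4\pi r^2}\,\sin(2kr)\,(\Box^2\theta)(\eta-r,\vx-\vec{r})\,.
\ee
Substituting in (\ref{split}) and using
\be
\int_0^\infty dk\,n(k)\,\sin(2kr)=\frac{\pi T}{2}\,\coth(2\pi Tr)-\frac{1}{4r}
\ee
yields (\ref{linear}).

\begin{thebibliography}{99}

\bibitem{PQ} R. D. Peccei, H. R. Quinn, Phys. Rev. Lett. 38, 1440 (1977); S. Weinberg, Phys. Rev. Lett. 40, 223 (1978); F. Wilczek, Phys. Rev. Lett. 40, 279 (1978).

\bibitem{misalign} J. Preskill, M. B. Wise, F. Wilczek, Phys. Lett. B 120, 127 (1983); L. F. Abbott, P. Sikivie, Phys. Lett. B 120, 133 (1983); M. Dine, W. Fischler, Phys. Lett. B 120, 137 (1983).

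\bibitem{marsh} D. J. E. Marsh, Phys. Rept. 643, 1 (2016).

\bibitem{carroll} S. M. Carroll, G. B. Field, R. Jackiw, Phys. Rev. D 41, 1231 (1990).

\bibitem{harari} D. Harari, P. Sikivie, Phys. Lett. B 289, 67 (1992).

\bibitem{li} R. Li, J. Wang, X.-L. Qi, S.-C. Zhang, Nature Physics 6, 284 (2010).

\bibitem{CB} S. Cao, D. Boyanovsky, \emph{Chern Simons condensate from misaligned axions}, arXiv preprint (March 2023).

\bibitem{boyan26} D. Boyanovsky, \emph{Dynamical axion quasiparticles: an open quantum system}, arXiv:2606.18493.

\bibitem{laine} M. Laine, M. Veps\"al\"ainen, A. Vuorinen, \emph{Ultraviolet asymptotics of scalar and pseudoscalar correlators in hot Yang-Mills theory}, arXiv:1008.3263.

\bibitem{bouzoud} K. Bouzoud, J. Ghiglieri, M. Laine, G. S. S. Sakoda, \emph{Energy and momentum dependence of the soft-axion interaction rate}, arXiv:2601.08221.

\bibitem{chung} D. J. H. Chung, N. Sudhir, L.-T. Wang, \emph{Perturbative dissipation in minimal warm inflation}, arXiv:2608.08345.

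\bibitem{anber} M. M. Anber, L. Sorbo, Phys. Rev. D 81, 043534 (2010).

\bibitem{ballardini} M. Ballardini, M. Braglia, F. Finelli, G. Marozzi, A. A. Starobinsky, \emph{Energy-momentum tensor and helicity for gauge fields coupled to a pseudo-scalar inflaton}, arXiv:1910.13448.

\bibitem{domcke} V. Domcke, A. Papageorgiou, M. Peloso, S. Sandner, \emph{Axion inflation: perturbative control in the strong backreaction regime}, arXiv:2608.02498.

\bibitem{coriano} C. Corian\`o, \emph{Electrodynamics in the presence of an axion}, arXiv:hep-th/9204021.

\bibitem{osborn} H. Osborn, \emph{Local couplings and $Sl(2,R)$ invariance for gauge theories at one loop}, arXiv:hep-th/0302119.

\bibitem{mcdonald} J. I. McDonald, L. B. Ventura, Phys. Rev. D 101, 123503 (2020).

\bibitem{takeuchi} T. Takeuchi, T. Kobayashi, \emph{Spinoptics in the presence of axion-like particles in curved spacetime}, arXiv:2607.11134.

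\bibitem{htl} E. Braaten, R. D. Pisarski, Phys. Rev. D 45, R1827 (1992).

\bibitem{witten} E. Witten, Nucl. Phys. B 156, 269 (1979).

\bibitem{ZF} V. E. Zakharov, L. D. Faddeev, Funct. Anal. Appl. 5, 280 (1971).

\bibitem{brownian} S. Cao, D. Boyanovsky, Phys. Rev. D 106, 123503 (2022); arXiv:2212.05161.

\bibitem{lax} P. D. Lax, Duke Math. J. 24, 627 (1957).

\bibitem{hadamard} F. G. Friedlander, \emph{The Wave Equation on a Curved Space-Time} (Cambridge University Press, 1975); C. B\"ar, N. Ginoux, F. Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization} (European Mathematical Society, 2007).

\end{thebibliography}
\end{document}
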